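\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\E}{\mathbb E}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\emb}{\mathrm{emb}}

\title{Recoverable edges of an arbitrary hidden weighted graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $H^*$ with $m$ edges is drawn from a collection $\cH$ and hidden in a weighted complete graph. Its edges have weights from $\cP$, and all other edges have weights from $\cQ$. Hou and Liu found the threshold for almost exact recovery when $\cH$ is uniformly sparse and $(\cP,\cQ)$ is R\'enyi-stable, and gave one-sided bounds for partial recovery.

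We remove both assumptions and identify the edges that can be recovered. Let $C_t$ be the subset $S\subseteq H^*$ that maximizes its log-likelihood ratio plus $\log\Pr_{H\sim\cH}[S\subseteq H]+t|S|$. For every $\cH$, every $\cP\ll\cQ$ and every $t>0$, with high probability a posterior sample misses at most $8m/t$ edges of $C_{-t}$, and any estimator finds at most $8m/t$ hidden edges outside $C_t$. The order $m/t$ is optimal.

As a consequence, the All-or-Nothing phenomenon holds at the KL threshold for all uniformly sparse collections exactly when the log-likelihood ratio of one edge concentrates. This is so for every R\'enyi-stable pair. For matchings, Hamiltonian cycles and trees, the optimal recovered fraction is a tail probability of that ratio. Finally, we give an explicit variational formula for copies of any graph of maximum degree $n^{o(1)}$, and show that the variational description can fail at degree $n^{\varepsilon}$ for every $\varepsilon>0$.
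\end{abstract}

\section{Introduction}

Let $\cH=\cH_n$ be a collection of $M\ge2$ subgraphs of $K_n$, each with $m$ edges, and let $\cP=\cP_n$ and $\cQ=\cQ_n$ be distributions with $\cP\ll\cQ$. We identify a graph with its edge set and put $N=\binom n2$. A graph $H^*$ is drawn uniformly from $\cH$. We observe conditionally independent weights $A=(A_e)$, where $A_e\sim\cP$ for $e\in H^*$ and $A_e\sim\cQ$ otherwise. An estimator is a possibly randomized function $\hat H$ of $A$ with values in $\cH$. In asymptotic statements $n,m\to\infty$, and $\oP$ refers to convergence in probability. There are three outcomes of interest:
\begin{itemize}
\item Almost exact recovery: some estimator has $|H^*\setminus\hat H|=\oP(m)$.
\item Partial recovery: some estimator finds a prescribed fraction of $H^*$ with high probability.
\item Nothing: every estimator has $|H^*\cap\hat H|=\oP(m)$.
\end{itemize}
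The model has an All-or-Nothing (AoN) transition at the exponential scale if a change of the KL divergence by a factor $1\pm\eta$ leads from the first outcome to the last, for every fixed $\eta>0$. Standard choices of $\cH$ are cliques, perfect matchings, Hamiltonian cycles, nearest-neighbor graphs and spanning trees. Throughout, logarithms are natural and
\[
D:=D_{\mathrm{KL}}(\cP\|\cQ),\qquad D_c:=\frac{\log M}{m}=\log(p_{1M}^{-1}),
\]
where $p_{1M}$ is the first moment threshold of $\cH$. We write $D_\alpha$ for the R\'enyi divergence of order $\alpha$.

Hou and Liu~\cite{HL} analyze this model under two assumptions.
\begin{itemize}
\item \textbf{Uniform sparsity.} One has $D_c\to\infty$ and $\Pr_{H_2\sim\cH}[|H_1\cap H_2|=j]\le e^{-jD_c+o(\log M)}$, uniformly in $j$ and $H_1\in\cH$. They show that this holds when $\cH$ is \emph{sufficiently large}, meaning $D_c=(1+o(1))\log(N/m)\to\infty$. Perfect matchings, Hamiltonian cycles, spanning trees, and all $m$-edge graphs with $m=o(N)$ are sufficiently large collections.
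\item \textbf{R\'enyi stability.} Their Assumption~1 asks, for each fixed $\theta>0$, for orders $\alpha_n\in(0,1)$ tending to $1$ such that
\begin{equation}\label{eq:renyi}
(1-\alpha_n)D\to\infty\qquad\text{and}\qquad D_{\alpha_n}\ge(1-\theta)D\quad\text{for large }n.
\end{equation}
Their Assumption~2 is a companion bound for orders above $1$.
\end{itemize}
Their main theorem places the threshold for almost exact recovery at $D=(1+o(1))D_c$. It also rules out recovery of a $\lambda$-fraction when $D\le(\lambda-\eta)D_c$, and gives Nothing when $D_2\le(1-\eta)D_c$. They leave open what happens beyond uniform sparsity, and which pairs $(\cP,\cQ)$ lead to AoN.

\subsection{Our results}

We address both problems through one question.
\begin{quote}
\emph{For an arbitrary collection and arbitrary weight distributions, which hidden edges can be recovered?}
\end{quote}

\noindent\textbf{Arbitrary collections and distributions.}
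Let $L_e=\log\frac{d\cP}{d\cQ}(A_e)$ and $L(S)=\sum_{e\in S}L_e$. Let $X$ have the law of $L_e$ on a hidden edge, so that $\E X=D$.

\begin{definition}[Core]
The \emph{cost} and the \emph{score} of an edge set $S$ are
\[
h(S):=-\log\Pr_{H\sim\cH}[S\subseteq H],\qquad F(S):=L(S)-h(S).
\]
For $t\in\mathbb R$, the \emph{core} $C_t$ is a maximizer of $F(S)+t|S|$ over $S\subseteq H^*$, with ties broken arbitrarily.
\end{definition}

The core is determined by $H^*$ and its $m$ weights. The $N-m$ noise weights play no part in it.

\begin{theorem}\label{thm:main}
Let $\cH$ and $\cP\ll\cQ$ be arbitrary, and let $t>0$. Each of the following holds with probability at least $1-4e^{-m}$.
\begin{enumerate}
\item A sample $\tilde H$ from the posterior satisfies $|C_{-t}\setminus\tilde H|\le 8m/t$.
\item Any given estimator $\hat H$ satisfies $|(\hat H\cap H^*)\setminus C_t|\le 8m/t$. Here $\hat H$ may be any set of at most $m$ edges.
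\end{enumerate}
The same is true for a non-uniform prior, with $h$ defined by that prior.
\end{theorem}

Put $\rho(t)=\E|C_t|/m$, a nondecreasing function of $t$. The best expected fraction of recovered edges then lies in
\[
\bigl[\rho(-t)-8/t-4e^{-m},\ \ \rho(t)+8/t+4e^{-m}\bigr].
\]
So does $1-\mathrm{MMSE}/m=\E|\tilde H\cap H^*|/m$, where MMSE is the minimum mean square error for the indicator vector of $H^*$. If $D_c\to\infty$, we may take $1\ll t\ll D_c$. This gives the recovery curve at the exponential scale, away from the jumps of $\rho$. Proposition~\ref{prop:tight} shows that the error $m/t$ has the right order for every $t\ge1$.

\medskip\noindent\textbf{Uniformly sparse collections.}
For these collections we obtain bounds that involve only the law of $X$.

\begin{theorem}\label{thm:sparse}
Let $\cH$ be uniformly sparse and let $\cP\ll\cQ$ be arbitrary. Fix $0\le a<1<b$ and put $W_e=L_e/D_c$.
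\begin{enumerate}
\item The maximum likelihood estimator (MLE) misses at most $\frac1{b-1}\sum_{e\in H^*}(b-W_e)_++\oP(m)$ hidden edges. In particular, it achieves almost exact recovery if $\Pr[X\ge bD_c]\to1$.
\item Every estimator finds at most $\frac1{1-a}\sum_{e\in H^*}(W_e-a)_++\oP(m)$ hidden edges. In particular, Nothing holds if $\E(X-aD_c)_+=o(D_c)$.
\item If $\cH$ is sufficiently large, a posterior sample finds at least a fraction $\Pr[X\ge bD_c]-\oP(1)$ of $H^*$, and every estimator finds at most a fraction $\Pr[X>aD_c]+\oP(1)$.
\end{enumerate}
\end{theorem}

This settles which distributions give AoN at the KL threshold for all uniformly sparse collections.

\begin{theorem}\label{thm:aon}
Suppose that $D$ is finite and tends to infinity. Consider the following statements.
\begin{enumerate}
\item[(i)] The pair is \emph{information-stable}: $X/D\to1$ in probability.
\item[(ii)] For every uniformly sparse $\cH$ and fixed $\eta\in(0,1)$, the MLE achieves almost exact recovery if $D\ge(1+\eta)D_c$, and Nothing holds if $D\le(1-\eta)D_c$.
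\item[(iii)] For every uniformly sparse $\cH$ and fixed $\eta\in(0,1)$, almost exact recovery is possible if $D\ge(1+\eta)D_c$.
\end{enumerate}
Then \eqref{eq:renyi} $\Rightarrow$ (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). If $D\le\log N$, then (i), (ii) and (iii) are equivalent.
\end{theorem}

The range $D\le\log N$ is the relevant one, because $D_c\le\log N$ for every collection. Condition \eqref{eq:renyi} itself forces $D$ to be finite and to diverge. Since $D\le D_2$, statement (ii) contains all four parts of the main theorem of~\cite{HL}. It also shows that the region left undecided there belongs entirely to Nothing under their hypotheses, and that Assumption~2 is not needed. Their Bernoulli example without AoN does not satisfy \eqref{eq:renyi}.

\medskip\noindent\textbf{Beyond the condition $D_c\to\infty$.}
The factor $m$ in the error of Theorem~\ref{thm:main} comes from a union bound over the subsets of $H^*$. Often far fewer subsets matter.

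\begin{definition}[Intersection entropy]
Let $\cI=\{H_1\cap H_2:H_1,H_2\in\cH\}\cup\{\emptyset\}$ and $\cI(H)=\{S\in\cI:S\subseteq H\}$. The \emph{intersection entropy} of $\cH$ is $\kappa:=\max_{H\in\cH}\log|\cI(H)|$. Thus $\log2\le\kappa\le m\log 2$.
\end{definition}

\begin{definition}
A real function $G$ on a family of subsets of $H^*$ \emph{governs recovery} if the following holds for every fixed $\eta>0$. Let $S_\pm$ be any maximizers of $G(S)\pm\eta D_c|S|$. Then a posterior sample finds at least $|S_-|-\oP(m)$ hidden edges, and every estimator finds at most $|S_+|+\oP(m)$.
\end{definition}

\begin{theorem}\label{thm:entropy}
Suppose that $\kappa=o(\log M)$, which is automatic if $D_c\to\infty$.
\begin{enumerate}
\item For all $\cP\ll\cQ$, the score $F$ on $\cI(H^*)$ governs recovery. If $D_c\to\infty$, so does $F$ on all subsets of $H^*$.
\item Suppose that $D=O(D_c)$ and that one of the following holds:
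\begin{enumerate}
\item $\E|X-D|=o(D_c)$;
\item $\E(X-B)_+=o(D_c)$ for some $B\ge1$ with $B\kappa=o(\log M)$;
\item $\cP$ and $\cQ$ are Gaussian with unit variance.
\end{enumerate}
Then the function $D|S|-h(S)$ on all subsets of $H^*$ governs recovery.
\end{enumerate}
\end{theorem}

In part 2 the distributions enter only through $D$. The curve is therefore that of $H^*$ planted in $G(n,e^{-D})$.

For copies of a single graph we can compute the cost. Let $v(S)$ and $c(S)$ be the numbers of vertices and components of $S$, not counting isolated vertices.

\begin{theorem}\label{thm:degree}
Let $\cH$ consist of all copies in $K_n$ of a graph $H$ with $v=v(H)$ vertices and maximum degree $\Delta$.
\begin{enumerate}
\item If $\Delta=n^{o(1)}$, then $\kappa=o(\log M)$, and Theorem~\ref{thm:entropy} holds with $h$ replaced by
\[
g(S):=v(S)\log n-c(S)\log v .
\]
\item For each fixed $\varepsilon\in(0,1/2)$ there are a constant $q\in(0,1)$ and graphs $H$ with $v\le n^{\varepsilon}$ and $D_c\ge1/(2\varepsilon)$ such that, for $\cP=\Bern(1)$ and $\cQ=\Bern(q)$, the score $F$ governs recovery neither on $\cI(H^*)$ nor on all subsets of $H^*$.
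\end{enumerate}
\end{theorem}

Thus $\Delta=n^{o(1)}$ cannot be relaxed to a small power of $n$, and $D_c\to\infty$ cannot be relaxed to a large constant. The function $g(S)=v(S)\log(n/v)+(v(S)-c(S))\log v$ is submodular, as it combines a coverage function with the graphic matroid rank. Given the hidden weights, its maximization problems over all subsets of $H^*$ can hence be solved in polynomial time.

\begin{corollary}\label{cor:regular}
Let $\cH$ consist of the copies of any $d$-regular graph, where $d\to\infty$ and $d=n^{o(1)}$. Suppose that $D=(\gamma+o(1))\frac{2\log n}{d}$ for a constant $\gamma>0$, and that one of (a)--(c) holds. Then almost exact recovery is possible if $\gamma>1$, and Nothing holds if $\gamma<1$.
\end{corollary}

For an example, let $\cP=\mathrm{Exp}(1)$ and $\cQ=\mathrm{Exp}(r)$ with $r\to\infty$, and suppose $D/D_c\to\gamma\in(0,\infty)$. Here $X=(r-1)\xi-\log r$ with $\xi\sim\mathrm{Exp}(1)$. For Hamiltonian cycles, Theorem~\ref{thm:sparse} shows that the optimal fraction tends to $e^{-1/\gamma}$, so there is no threshold at all. For $k$-cliques with $1\ll k\ll\log n$ we have $\kappa\le k\log2$, and (b) holds with $B=\sqrt k\,D_c$. The same distributions then give AoN at $\gamma=1$.

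\subsection{Technical overview and paper organization}

We split the partition function according to the intersection $S=H\cap H^*$. Averaging over the noise weights alone bounds the part indexed by $S$ by $e^{F(S)}$. This need not be tight for a given $S$. However, a change of measure shows that the \emph{whole} partition function is at least $\max_Se^{F(S)}$, up to a factor comparable to the number of sets $S$. The posterior therefore concentrates on graphs that meet $H^*$ in a near-maximizer of $F$. An approximate submodularity of $h$, valid for every prior, places all near-maximizers between the two cores. This is Section~\ref{sec:upper}.

Section~\ref{sec:lower} proves the converse. An estimator can meet $H^*$ in only $2^m$ ways, so the intersection that occurs cannot have very small posterior probability. It must then lie inside a near-maximizer. Section~\ref{sec:aon} derives the results on AoN. The appendices contain two deferred lemmas, the proof of Theorem~\ref{thm:degree}, the tightness example and a bound for exact recovery.

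\subsection{Related works}

Ding, Wu, Xu and Yang~\cite{DWXY20} found the KL threshold for nearest-neighbor graphs, and~\cite{HL} extends their analysis. The latter paper also proves AoN for uniformly sparse collections when the weights are Gaussian or $D_2=(1+o(1))D$. For cliques, Hajek, Wu and Xu~\cite{HWX} determined the almost exact recovery threshold under a regularity condition on the weights. Niles-Weed and Zadik~\cite{NZ} proved AoN in Gaussian models under an overlap condition on the prior.

The closest work on general structures concerns $\cP=\Bern(1)$ and $\cQ=\Bern(q)$. Mossel, Niles-Weed, Sohn, Sun and Zadik~\cite{MNSSZ} characterize AoN there for large classes of graphs. Lee, Pernice, Rajaraman and Zadik~\cite{LPRZ} give a variational formula for the entire MMSE curve when $m\gg v\log v$. They also treat general set systems under the least favorable prior, up to a constant factor in $q$. For that pair of distributions, our formula is of the same kind as theirs. The new points are that the weights and the prior are arbitrary, and that the variational problem is random.

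Our change of measure is a form of the planting trick of Achlioptas and Coja-Oghlan~\cite{AC}, as used in~\cite{MNSZ,MNSSZ,LPRZ,HL}. We apply it to all subsets of $H^*$ at once. The probabilities $e^{-h(S)}$ are those that define spread measures~\cite{FKNP}. Information stability, and the use of the law of $X$ in place of its mean, come from channel coding; see Verd\'u and Han~\cite{VH}.

For particular sparse structures, finer results are known inside the window $t=O(1)$, where Theorem~\ref{thm:main} says little. Examples are~\cite{DWXY23} for matchings, \cite{CDL} for trees and matchings, and~\cite{VY} for hypergraph matchings. Huleihel~\cite{Hul} studies exact recovery of general subgraphs with Bernoulli weights.

\begin{table}[h]
\centering\small
\caption{Results on approximate recovery for general hidden structures.}
\begin{tabular}{|c|c|c|c|}
\hline
Work & Structure & Distributions & Conclusion\\ \hline
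\cite{LPRZ} & copies of $H$, $m\gg v\log v$ & $\Bern(1),\Bern(q)$ & MMSE curve\\ \hline
\cite{LPRZ} & any, least favorable prior & $\Bern(1),\Bern(q)$ & curve up to constants\\ \hline
\cite{HL} & uniformly sparse & R\'enyi-stable & almost exact threshold\\ \hline
Theorem~\ref{thm:main} & any & any & recoverable edges, error $8m/t$\\ \hline
Theorem~\ref{thm:aon} & uniformly sparse & any & criterion for AoN\\ \hline
Theorem~\ref{thm:degree} & copies of $H$, $\Delta=n^{o(1)}$ & any & explicit formula\\ \hline
\end{tabular}
\end{table}

\subsection{Discussions and open problems}

We do not determine the recovered fraction when $\rho$ jumps at $0$. This occurs at thresholds. It can also persist over a range of parameters when $X/D_c$ has a limiting atom at zero, because edges of negligible weight and negligible cost lie between the two cores. The gap reflects a real sensitivity of the model. Observing $H^*\cup G(n,e^{-2t})$ in addition to $A$ raises each hidden $L_e$ by $2t$. By Theorem~\ref{thm:main}, all but $8m/t$ edges of the original $C_t$ are then recovered, even if $t=o(D_c)$.

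Appendix~\ref{app:exact} shows that the cores also decide exact recovery, with a window $t=\log m+\omega(1)$. This is sharp at the exponential scale when $D_c\gg\log m$. The remaining range is open. So is the correct formula for graphs of polynomial degree when $\kappa$ is not $o(\log M)$. All our results are information-theoretic, and posterior sampling need not be efficient.

\section{Recovery upper bounds by posterior sampling and MLE}\label{sec:upper}

Let $\mu$ be the prior and put $p(S)=e^{-h(S)}$. Only the proofs of the asymptotic theorems use that $\mu$ is uniform. The posterior is
\[
\pi(H)=\frac{\mu(H)e^{L(H)}}{Z},\qquad Z=\sum_{H\in\cH}\mu(H)e^{L(H)}.
\]
Almost surely $L_e$ is finite on $H^*$, so $Z>0$. We have $\E_{\cQ}e^{L_e}=1$ and $\E e^{-X}\le1$. The latter gives $\E(-X)_+\le1$.

Let $\cJ$ be either $\cI$ or the family of all edge sets, and let $\cJ(H)$ consist of its members contained in $H$. Put $\kappa_{\cJ}=\max_H\log|\cJ(H)|$, which is $\kappa$ or $m\log2$ respectively. For $x>0$ define
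\[
y=\kappa_{\cJ}+x,\qquad \Phi(t)=\max_{S\in\cJ(H^*)}\{F(S)+t|S|\},\qquad Z_S=\sum_{H:\,H\cap H^*=S}\mu(H)e^{L(H)}.
\]
Call $H\in\cH$ \emph{good} if $F(H\cap H^*)\ge\Phi(0)-3y$.

\begin{lemma}\label{lem:local}
With probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:local}
\sum_{S\in\cJ(H^*)}Z_Se^{-F(S)}\le e^{y}\qquad\text{and}\qquad Z\ge e^{\Phi(0)-y}.
\end{equation}
On this event, the graphs that are not good have total posterior mass at most $e^{-y}$.
\end{lemma}

\begin{proof}
Condition on $H^*$ and its weights. Each edge outside $H^*$ has $\E e^{L_e}=1$, so
\begin{equation}\label{eq:annealed}
\E\bigl[Z_S\mid H^*,(A_e)_{e\in H^*}\bigr]=e^{L(S)}\mu\{H:H\cap H^*=S\}\le e^{F(S)}.
\end{equation}
By Markov's inequality, the first bound fails with probability at most $e^{-x}$.

Next fix an edge set $S$. The measure $\Pr[S\subseteq H^*,\,A\in\cdot\,]$ has density $\sum_{H\supseteq S}\mu(H)e^{L(H)}\le Z$ with respect to $\cQ^{\otimes N}$. Hence
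\[
\E\Bigl[\mathbf 1\{S\subseteq H^*\}\frac{e^{F(S)}}{Z}\Bigr]\le\E_{\cQ^{\otimes N}}\bigl[e^{F(S)}\bigr]=p(S).
\]
Summing over $S\in\cJ$ gives
\[
\E\bigl[e^{\Phi(0)}/Z\bigr]\le\sum_{S\in\cJ}p(S)=\E|\cJ(H^*)|\le e^{\kappa_{\cJ}}.
\]
So the second bound also fails with probability at most $e^{-x}$.

When both bounds hold, the graphs that are not good contribute at most $e^{\Phi(0)-3y}e^{y}\le e^{-y}Z$ to $Z$.
\end{proof}

\begin{lemma}\label{lem:sample}
With probability at least $1-3e^{-x}$, a posterior sample $\tilde H$ is good. In that case, for all $t>0$,
\[
|\tilde H\cap H^*|\ge\frac{\Phi(0)-\Phi(-t)-3y}{t}.
\]
\end{lemma}

\begin{proof}
Given $(H^*,A)$, the sample has law $\pi$. The first claim thus follows from Lemma~\ref{lem:local}. For $S=\tilde H\cap H^*$ we then have $\Phi(-t)\ge F(S)-t|S|\ge\Phi(0)-3y-t|S|$.
\end{proof}

To locate the recovered edges, we need to know where the near-maximizers of $F$ lie.

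\begin{lemma}\label{lem:sandwich}
Let $\cJ$ be the family of all edge sets and let $x=m$. With probability at least $1-e^{-m}$, every $S\subseteq H^*$ with $F(S)\ge\Phi(0)-3y$ satisfies, for all $t>0$,
\[
|C_{-t}\setminus S|\le 8m/t\qquad\text{and}\qquad|S\setminus C_t|\le8m/t.
\]
\end{lemma}
The proof is in Appendix~\ref{app:missing}.

\medskip\noindent\textbf{Proof of part 1 of Theorem~\ref{thm:main}.}
Use Lemma~\ref{lem:sample} with $\cJ$ the family of all edge sets and $x=m$. Then apply Lemma~\ref{lem:sandwich} to $S=\tilde H\cap H^*$.\qed

\medskip
We keep this choice of $\cJ$ and $x$ in all three parts of the proof of Theorem~\ref{thm:sparse}. Since $D_c\to\infty$ there, we have $y=o(\log M)$. If $S\subseteq H^*$ and $S\subseteq H$, then $|H\cap H^*|\ge|S|$. Summing the uniform sparsity bound over at most $m+1$ overlaps therefore gives
\begin{equation}\label{eq:spread}
h(S)\ge|S|D_c-o(\log M)\qquad\text{uniformly in }S\subseteq H^*.
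\end{equation}

\noindent\textbf{Proof of part 1 of Theorem~\ref{thm:sparse}.}
Let $\hat H$ be any MLE, and put $S=\hat H\cap H^*$ and $T=H^*\setminus S$. Then $Z_S\ge M^{-1}e^{L(\hat H)}\ge e^{F(H^*)}$. On the event \eqref{eq:local} this gives $F(H^*)-F(S)\le y$. By \eqref{eq:spread},
\[
L(T)\le\log M-h(S)+y\le|T|D_c+o(\log M).
\]
On the other hand, $L(T)/D_c\ge b|T|-\sum_{e\in H^*}(b-W_e)_+$. The two inequalities give the stated bound on $|T|$. The last claim follows by Markov's inequality from $\E(b-X/D_c)_+\le b\Pr[X<bD_c]+1/D_c$.\qed

\section{Information-theoretic lower bounds}\label{sec:lower}

\subsection{Lower bound for arbitrary collections by counting intersections}

\begin{lemma}\label{lem:converse}
Let $\hat H$ be an estimator. If $\cJ$ is the family of all edge sets, $\hat H$ may be any set of at most $m$ edges. With probability at least $1-3e^{-x}$, there is $S\in\cJ(H^*)$ with $\hat H\cap H^*\subseteq S$ and $F(S)\ge\Phi(0)-3y$. In that case, for all $t>0$,
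\[
|\hat H\cap H^*|\le\frac{\Phi(t)-\Phi(0)+3y}{t}.
\]
\end{lemma}

\begin{proof}
Given $(A,\hat H)$, the hidden graph has law $\pi$. Partition $\cH$ according to the value of $H\cap\hat H$. There are at most $e^{\kappa_{\cJ}}$ classes. The probability that $H^*$ falls in a class of posterior mass at most $e^{-y}$ is therefore at most $e^{\kappa_{\cJ}-y}=e^{-x}$.

Suppose that this does not happen and that \eqref{eq:local} holds. By Lemma~\ref{lem:local}, the class of $H^*$ contains a good graph $H$. Since $H\cap\hat H=H^*\cap\hat H$, the set $S=H\cap H^*$ contains $\hat H\cap H^*$. Finally,
\[
\Phi(t)\ge F(S)+t|S|\ge\Phi(0)-3y+t|\hat H\cap H^*|.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of part 2 of Theorem~\ref{thm:main}.}
Use Lemma~\ref{lem:converse} with $\cJ$ the family of all edge sets and $x=m$. Then apply Lemma~\ref{lem:sandwich} to the resulting set $S$.\qed

\subsection{Partial recovery for uniformly sparse collections}

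\noindent\textbf{Proof of part 2 of Theorem~\ref{thm:sparse}.}
Take $t=(1-a)D_c$. The empty set shows that $\Phi(0)\ge0$, and \eqref{eq:spread} gives
\[
\Phi(t)\le\sum_{e\in H^*}(L_e-aD_c)_++o(\log M).
\]
Now apply Lemma~\ref{lem:converse}. The last claim follows by Markov's inequality.\qed

\medskip\noindent\textbf{Proof of part 3 of Theorem~\ref{thm:sparse}.}
A union bound shows that $H^*$ contains a set $S$ with $p(S)<e^{-m}\binom{N}{|S|}^{-1}$ with probability at most $(m+1)e^{-m}$. Also $\binom Ns\le N^s/s!\le(N/m)^se^m$. So with high probability every $S\subseteq H^*$ has
\[
h(S)\le|S|\log(N/m)+2m=|S|D_c+o(\log M).
\]
Together with \eqref{eq:spread}, this gives, uniformly in $t$,
\[
\Phi(t)=\sum_{e\in H^*}(L_e-D_c+t)_++\oP(\log M).
\]
For $t=(b-1)D_c$, an edge contributes at least $t\,\mathbf 1\{L_e\ge bD_c\}$ to the resulting expression for $\Phi(0)-\Phi(-t)$. For $t=(1-a)D_c$, it contributes at most $t\,\mathbf 1\{L_e>aD_c\}$ to that for $\Phi(t)-\Phi(0)$. Lemmas~\ref{lem:sample} and~\ref{lem:converse} and the law of large numbers complete the proof.\qed

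\section{AoN and recovery curves under general distributions}\label{sec:aon}

\subsection{AoN under information-stable distributions}

Since $X$ is essentially nonnegative and has mean $D$, control of its lower tail already forces concentration.

\begin{lemma}\label{lem:onesided}
Suppose that $D$ is finite, $D\to\infty$, and $\Pr[X<(1-\theta)D]\to0$ for every fixed $\theta\in(0,1)$. Then $\E|X-D|=o(D)$.
\end{lemma}

\begin{proof}
As $\E X=D$ and $\E(-X)_+\le1$, for every such $\theta$ we have
\[
\E|X-D|=2\E(D-X)_+\le2\bigl(\theta D+D\Pr[X<(1-\theta)D]+1\bigr).\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:aon}.}
Assume \eqref{eq:renyi}. Since $\E e^{-(1-\alpha)X}=e^{-(1-\alpha)D_\alpha}$, Markov's inequality gives
\[
\Pr[X<(1-2\theta)D]\le e^{-(1-\alpha_n)\theta D}\to0.
\]
Lemma~\ref{lem:onesided} yields (i).

Assume (i). If $D\ge(1+\eta)D_c$, part 1 of Theorem~\ref{thm:sparse} applies with $b=1+\eta/2$. If $D\le(1-\eta)D_c$, take $a=1-\eta$. Then $\E(X-aD_c)_+\le\E|X-D|=o(D_c)$ by Lemma~\ref{lem:onesided}, and part 2 applies. This proves (ii), which contains (iii).

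Assume (iii) and $D\le\log N$. Fix $\theta\in(0,1/2)$ and let $\cH$ consist of all graphs with $m=\lceil Ne^{-(1-\theta)D}\rceil$ edges. Then $N^\theta\le m=o(N)$, the collection is sufficiently large, and $D_c=(1-\theta+o(1))D$. By (iii), almost exact recovery is possible. Part 3 of Theorem~\ref{thm:sparse} then forces $\Pr[X>(1-\theta)D_c]\to1$. Hence $\Pr[X<(1-2\theta)D]\to0$, and Lemma~\ref{lem:onesided} gives (i).\qed

\subsection{Recovery curves under small intersection entropy}

\begin{lemma}\label{lem:uniform}
Under the hypotheses of part 2 of Theorem~\ref{thm:entropy},
\[
\E\max_{S\in\cI(H^*)}\bigl|L(S)-D|S|\bigr|=o(\log M).
\]
\end{lemma}
The proof is in Appendix~\ref{app:missing}.

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:entropy}.}
Since $\kappa\ge\log2$, we have $\log M\to\infty$. Take $x=\sqrt{\log M}$ and $\cJ=\cI$. If $D_c\to\infty$, we may also take $\cJ$ to be the family of all edge sets. In both cases $y=o(\log M)$.

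For a function $G$, put $\Psi(t)=\max_S\{G(S)+t|S|\}$. We claim that $G$ governs recovery whenever
\begin{equation}\label{eq:transfer}
\sup_t|\Psi(t)-\Phi(t)|=\oP(\log M).
\end{equation}
Indeed, let $t=\eta D_c$. From $\Psi(0)\ge G(S_\pm)$ we get
\[
\Psi(t)-\Psi(0)\le t|S_+|,\qquad\Psi(0)-\Psi(-t)\ge t|S_-|.
\]
As $(\log M)/t=m/\eta$, the claim follows from Lemmas~\ref{lem:sample} and~\ref{lem:converse}. Taking $G=F$ proves part 1.

For part 2, take $\cJ=\cI$ and let $G(S)=D|S|-h(S)$ on all subsets of $H^*$. Let $\Psi_{\cI}(t)$ be the maximum of $G(S)+t|S|$ over $\cI(H^*)$ only. Lemma~\ref{lem:uniform} gives $\sup_t|\Psi_{\cI}(t)-\Phi(t)|=\oP(\log M)$. Put $u=D+t$. If $u\le0$, then $\Psi(t)=\Psi_{\cI}(t)=0$. If $u>0$, every $S\subseteq H^*$ satisfies
\[
e^{u|S|-h(S)}\le\sum_{H\in\cH}\mu(H)e^{u|H\cap H^*|}\le\sum_{T\in\cI(H^*)}e^{u|T|-h(T)}\le e^{\kappa+\Psi_{\cI}(t)}.
\]
Thus $0\le\Psi-\Psi_{\cI}\le\kappa$, and \eqref{eq:transfer} holds.\qed

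\medskip\noindent\textbf{Proof of Corollary~\ref{cor:regular}.}
We use part 1 of Theorem~\ref{thm:degree} and the estimate $g(H^*)=(1+o(1))\log M$, both proved in Appendix~\ref{app:degree}. A component of $S\subseteq H^*$ with $j$ vertices has at most $\min\{\binom j2,dj/2\}\le(d+1)(j-1)/2$ edges. Hence
\[
g(S)\ge(v(S)-c(S))\log n\ge\frac{2|S|}{d+1}\log n,\qquad g(H^*)\le v\log n=\frac{2m}{d}\log n.
\]
It follows that $D_c=(1+o(1))\frac{2\log n}d$ and $g(S)\ge(1-o(1))|S|D_c$.

Take $G(S)=D|S|-g(S)$ and $\eta=|\gamma-1|/2$. If $\gamma<1$, comparison with the empty set shows that $S_+=\emptyset$ for large $n$. If $\gamma>1$, comparison with $H^*$ gives
\[
(D-\eta D_c)(m-|S_-|)\le g(H^*)-g(S_-)\le(m-|S_-|)D_c+o(mD_c).
\]
So $|S_-|=m-o(m)$.\qed

\appendix

\section{Missing proofs}\label{app:missing}

\noindent\textbf{Proof of Lemma~\ref{lem:sandwich}.}
We first prove a pointwise analogue of the submodularity of entropy. For each edge set $R$ we have $\sum_{S\supseteq R}p(S)=2^{m-|R|}p(R)$. Two sets $S,T$ both lie in $H^*$ with probability $p(S\cup T)$. Grouping pairs by $R=S\cap T$ gives
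\[
\E\sum_{S,T\subseteq H^*}\frac{p(S)p(T)}{p(S\cup T)p(S\cap T)}
\le\sum_{R:\,p(R)>0}\frac1{p(R)}\Bigl(\sum_{S\supseteq R}p(S)\Bigr)^2
=\E\sum_{R\subseteq H^*}4^{m-|R|}=5^m.
\]
With probability at least $1-e^{-m}$, every summand on the left is thus at most $(5e)^m$. Since $L$ is additive, we then have
\[
F(S\cup T)+F(S\cap T)\ge F(S)+F(T)-m\log(5e)\qquad\text{for all }S,T\subseteq H^*.
\]
Suppose that $F(S)\ge\Phi(0)-3y$. Each term on the left is at most $\Phi(0)$, and $3y+m\log(5e)=(4+\log40)m<8m$. Hence
\[
\min\{F(S\cup T),F(S\cap T)\}\ge F(T)-8m.
\]
For $T=C_t$, optimality gives $t|S\setminus T|\le F(T)-F(S\cup T)\le8m$. For $T=C_{-t}$, it gives $t|T\setminus S|\le F(T)-F(S\cap T)\le8m$.\qed

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:uniform}.}
Condition on $H^*$. The family $\cI(H^*)$ is then fixed, and the hidden $L_e$ are independent copies of $X$.

Under (a), the expectation is at most $m\E|X-D|=o(\log M)$. Under (c), $X$ is Gaussian with mean $D$ and variance $2D$. The Gaussian maximal inequality bounds the expectation by $\sqrt{4mD(\kappa+\log2)}=o(\log M)$.

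Assume (b), and let $f(u)=e^{-u}-1+u$. For $|\theta|\le1/(2B)$ and $u\le B$ we claim that
\begin{equation}\label{eq:taylor}
e^{\theta u}\le1+\theta u+3\theta^2Bf(u).
\end{equation}
For $u<0$, the power series gives $e^{\theta u}-1-\theta u\le\theta^2f(u)$. For $0\le u\le B$, Taylor's theorem gives $e^{\theta u}-1-\theta u\le\theta^2u^2$. The inequality $e^{-u}\ge(2-u)/(2+u)$ then yields $u^2\le(2+u)f(u)\le3Bf(u)$. This proves \eqref{eq:taylor}.

Put $X'=\min(X,B)$ and $L'_e=\min(L_e,B)$. Since $f$ increases on $[0,\infty)$, we have $\E f(X')\le\E f(X)\le D$. By \eqref{eq:taylor}, $\log\E e^{\theta(X'-\E X')}\le3\theta^2BD$. Bound the exponential of the maximum by a sum of at most $2e^\kappa$ exponentials and apply Jensen's inequality. For $0<\theta\le1/(2B)$ this gives
\[
\E\max_{S\in\cI(H^*)}\bigl|L'(S)-|S|\,\E X'\bigr|\le\frac{\kappa+\log2}{\theta}+3\theta BDm.
\]
Choose $\theta=\delta/B$ with $\delta=(B\kappa/\log M)^{1/2}\to0$. The right side is at most $2\delta\log M+3\delta Dm=o(\log M)$. Removing the truncation adds at most $2m\E(X-B)_+=o(\log M)$.\qed

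\section{Cost and intersection entropy for graphs of small degree}\label{app:degree}

For $S\subseteq H$, let $\emb(S,H)$ count the injections $V(S)\to V(H)$ that send edges to edges. A uniform copy of $H$ is its image under a uniform permutation of the $n$ vertices. With $(n)_s$ denoting the falling factorial, we therefore have
\begin{equation}\label{eq:emb}
h(S)=\log(n)_{v(S)}-\log\emb(S,H),\qquad (n/e)^s\le(n)_s\le n^s.
\end{equation}

\begin{lemma}\label{lem:degree}
Let $\cH$ consist of the copies of any graph $H$, and put $\Lambda=v(\log\Delta+\sqrt{\log v})$. Then $\kappa=O(\Lambda)$, and $|h(S)-g(S)|=O(\Lambda)$ for all $S\subseteq H$. The implied constants are absolute.
\end{lemma}

\begin{proof}
Let $K=\lceil\sqrt{\log v}\rceil$. Call a component \emph{small} if it has at most $K$ vertices, and \emph{large} otherwise. A subgraph of $H$ has at most $v/K$ large components.

\emph{The cost.} Embedding each component along a rooted spanning tree shows that $\emb(S,H)\le v^{c(S)}\Delta^v$.

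For a lower bound, suppose that $S$ has $c'$ small components, of which $c_i$ have isomorphism type $i$. Permuting isomorphic components gives $\emb(S,H)\ge\prod_ic_i!$. The number of distinct orderings of the $c'$ types is $c'!/\prod_ic_i!$. Each ordering is determined by a composition of the total number of vertices in small components, together with a graph on each part. So there are at most $2^{v+Kv/2}$ orderings. Also $c'!\ge v^{c'}e^{-v}$ and $c'\ge c(S)-v/K$. Therefore
\[
\log\emb(S,H)\ge c(S)\log v-\frac vK\log v-O(Kv)=c(S)\log v-O(\Lambda).
\]
Now use \eqref{eq:emb}.

\emph{The intersection entropy.} Let $S=H_1\cap H_2\subseteq H$, and fix isomorphisms $\phi_i:H_i\to H$. We encode $S$ in three steps.
\begin{enumerate}
\item Record a rooted spanning tree of each component of $S$. Each vertex of $H$ is absent, is a root, or has one of at most $\Delta$ parents. This gives at most $(\Delta+2)^v$ choices and fixes the vertex sets of the components.
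\item Record the edges in the small components. There are at most $2^{Kv/2}$ choices.
\item Record $\phi_1$ and $\phi_2$ on the large components. Following the trees, there are at most $(v^{v/K}\Delta^v)^2$ choices.
\end{enumerate}
A pair of vertices in a large component is an edge of $S$ exactly when both maps send it to an edge of $H$. The records thus determine $S$, and $\kappa=O(\Lambda)$.
\end{proof}

\noindent\textbf{Proof of part 1 of Theorem~\ref{thm:degree}.}
If $\Delta=n^{o(1)}$, then $\Lambda=o(v\log n)$. Since $c(H)\le v/2$, Lemma~\ref{lem:degree} gives $\log M=h(H)\ge(\frac12-o(1))v\log n$. Hence $\kappa=o(\log M)$ and $\max_S|h(S)-g(S)|=o(\log M)$. Replacing $h$ by $g$ therefore preserves \eqref{eq:transfer}.\qed

\section{Tightness of the hypotheses and of the error term}

\noindent\textbf{Proof of part 2 of Theorem~\ref{thm:degree}.}
Let $d=\lfloor\frac\varepsilon2\log_2n\rfloor$. The graph $H$ has $2d$ \emph{hubs} $(i,z)\in[d]\times\{0,1\}$ and $2^d$ \emph{words} $w\in\{0,1\}^d$. Each word $w$ is joined to the $d$ hubs $(i,w_i)$. Thus $m=d2^d$, and $v\le n^\varepsilon$ for large $n$. Put $\Gamma=2/\varepsilon$. From $\binom nv\le M\le n^v$ we get, for large $n$,
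\[
\log n\le\Gamma d,\qquad\frac1{2\varepsilon}\le D_c\le\Gamma,\qquad\log M\le2^d\log n+o(m).
\]
Take $D=2\Gamma+2$ and $q=e^{-D}$, so that $F(S)=D|S|-h(S)$ on subsets of $H^*$.

We first show that the score predicts almost exact recovery. Let $S\subseteq H$ and $T=H\setminus S$. For $1\le j\le d$, any $j$ distinct vertices of $H$ have at most $d\,2^{d-j}$ common neighbors. Embedding the hubs first and the words second gives
\[
\emb(S,H)\le v^{2d}\,d^{2^d}\,2^{|T|}=2^{|T|}e^{o(m)}.
\]
Also $v(S)\ge2^d-|T|/d$. By \eqref{eq:emb},
\[
h(S)\ge\log M-(\Gamma+1)|T|-o(m).
\]
Take $\eta=1$ and compare $S_-$ with $H^*$, which lies in both domains. This gives
\[
(D-D_c)(m-|S_-|)\le(\Gamma+1)(m-|S_-|)+o(m).
\]
As $D-D_c\ge\Gamma+2$, we obtain $|S_-|=m-o(m)$.

However, almost exact recovery is impossible. Reveal the position of each labeled hub and the set of positions of the words. Then $H^*$ is uniform on $(2^d)!$ graphs and has entropy $m\log2-o(m)$. It is described by $m$ bits: for each word position and each $i$, the bit says which of the hubs $(i,0)$ and $(i,1)$ is adjacent. The two corresponding weights reveal this bit unless both equal $1$, which happens independently with probability $q$. All other weights carry no information.

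The entropy of $H^*$ given the revealed data and $A$ is therefore at least $qm\log2-o(m)$. An almost exact estimator would predict the bits with average error probability $o(1)$. Fano's inequality for each bit, with concavity of the binary entropy, would make this conditional entropy $o(m)$. This is a contradiction, so $F$ does not govern recovery.\qed

\begin{proposition}\label{prop:tight}
Let $t\ge1$ and let $m$ be a multiple of $4$. For large $n$ there are $\cH$, $\cP$, $\cQ$ and an estimator such that $|(\hat H\cap H^*)\setminus C_t|\ge\lfloor m/(8t)\rfloor$ with probability at least $1/2$.
\end{proposition}

\begin{proof}
Let $\cP=\cQ$, so that $F=-h$. Put $k=m/4$. Fix a set $E_0$ of $2k$ edges, grouped into $k$ pairs, and a disjoint set $U$ of $\lfloor k/(2t)\rfloor$ edges. Choose a multiple $M$ of $2^{k+1}$ with $M>e^{tm}$. Half of the $M$ graphs start as $E_0$. The other half start as $R\cup U$, divided evenly among the $2^k$ sets $R$ that take one edge from each pair. Pad each graph to $m$ edges with private edges used by no other graph.

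Suppose that $H^*$ comes from $R\cup U$, and consider the objective $t|S|-h(S)$. It is negative if $S$ has a private edge. At $R$ it is at least $tk-\log2>0$. At $R'\cup U'$, with $R'\subseteq R$ and $\emptyset\ne U'\subseteq U$, it equals
\[
(t-\log2)|R'|+t|U'|-\log2\le(t-\log 2)k+k/2-\log 2<tk-\log2.
\]
So $C_t\cap U=\emptyset$. An estimator that always returns one fixed graph of the second kind finds all of $U$.
\end{proof}

\section{Exact recovery for arbitrary collections}\label{app:exact}

\begin{proposition}
Let $\mathcal E_t$ be the event that $H^*$ maximizes $F(S)+t|S|$ over $S\subseteq H^*$. For arbitrary $\cH$, $\cP\ll\cQ$ and $t>0$, with $\delta=(1+e^{-t})^m-1$,
\[
\Pr[\mathcal E_{-t}]-\delta\le\max_{\hat H}\Pr[\hat H=H^*]\le\Pr[\mathcal E_t]+\delta.
\]
In particular, $\delta\to0$ when $t=\log m+\omega(1)$.
\end{proposition}

\begin{proof}
The MLE errs only if $\sum_{S\subsetneq H^*}Z_S\ge e^{F(H^*)}$. Condition on $H^*$ and its weights. By \eqref{eq:annealed}, the error probability is at most $\sum_{S\subsetneq H^*}e^{F(S)-F(H^*)}$. On $\mathcal E_{-t}$ this is at most $\sum_{S\subsetneq H^*}e^{-t(m-|S|)}=\delta$.

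For the converse, the measure $\Pr[H^*=H,\,A\in\cdot\,]$ has density $e^{F(H)}$ with respect to $\cQ^{\otimes N}$. If $H^*=H$ and $\mathcal E_t$ fails, then $e^{F(H)}\le\sum_{S\subsetneq H}e^{F(S)-t(m-|S|)}$. Hence
\[
\Pr[\hat H=H^*,\ \mathcal E_t\text{ fails}]\le\E_{\cQ^{\otimes N}}\sum_{S\subsetneq\hat H}e^{F(S)-t(m-|S|)}\le\sum_{S:\,|S|<m}p(S)e^{-t(m-|S|)}=\delta.\qedhere
\]
\end{proof}

\end{document}
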